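\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\newtheorem{introteo}{Theorem}
\newtheorem{quest}[introteo]{Question}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\F}{F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}

\title{Tropical Fano schemes in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Lamboglia's question of when $\trop\F_d(X)=\F_d(\trop X)$ can hold, in the case of smooth hypersurfaces of degree $e$ and large dimension: it is possible exactly when $e=1$ or $(d,e)=(1,2)$. We also prove that the least $n$ for which every tropical hypersurface of degree $e$ in $\trop\PP^n$ contains a tropical $d$-plane lies between $de/4$ and $(d+1)e$. For fixed $e\ge3$ the classical threshold has order $d^{e-1}$.
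\end{abstract}

\maketitle

\section{Introduction}

The first two things one asks about the Fano scheme $\F_d(X)\subseteq\GG(d,n)$ of $d$-planes on a variety $X\subseteq\PP^n$ are whether it is empty and what its dimension is. For a hypersurface of degree $e$ both answers are governed by the number $\binom{d+e}{d}$ of its equations. If $e\ge 3$, a general hypersurface contains a $d$-plane exactly when $(d+1)(n-d)\ge\binom{d+e}{d}$ \cite{DM}. If $n$ is large, $\F_d(X)$ has codimension $\binom{d+e}{d}$ for every smooth hypersurface \cite{HMP,BR}.

We ask the same two things about the tropical Fano scheme $\F_d(\trop X)$, the set of tropicalized $d$-planes lying on $\trop X$. Lamboglia \cite{Lam} introduced this set and showed that it is a polyhedral complex. It contains $\trop\F_d(X)$, so it bounds the dimension of the classical Fano scheme. She raised the following problem.

\begin{quest}[{\cite[Question 2]{Lam}}]\label{question}
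Which varieties $X$ satisfy $\trop\F_d(X)=\F_d(\trop X)$?
\end{quest}

In \cite{Lam} equality is proved for toric varieties. It is disproved for lines on generic planes in $\PP^n$ with $n\ge5$, and for lines on general hypersurfaces of degree $e>1$ whose tropicalization is supported on a tropical hyperplane. Other work on this lifting problem concerns linear spaces \cite{JMRS,MSch} and surfaces. Smooth tropical surfaces of any degree can carry infinitely many lines \cite{Vig,PV}, and obstructions to lifting them are found in \cite{BK,BS}. In the anticanonical embedding, suitable cubic surfaces have exactly $27$ tropical lines \cite{CD}.

Our first theorem shows that in large dimension the failure of equality is the rule, and it determines the exceptional pairs $(d,e)$. Part (1) makes no assumption on the coordinates or on the shape of $\trop X$. Codimensions of Fano schemes are taken in the Grassmannian, and $\dim\emptyset=-1$.

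\begin{introteo}\label{main}
For all $d,e\ge1$ there is a number $\sigma$ with the following properties.
\begin{enumerate}
\item Every hypersurface $X\subseteq\PP^n$ of degree $e$ with $n-\dim\Sing X\ge\sigma$ satisfies
\[\codim\F_d(\trop X)\le de+1.\]
If $d=1$ and $e\ge3$, the codimension is at most $e$. Unless $e=1$ or $(d,e)=(1,2)$, we have $\dim\F_d(\trop X)>\dim\F_d(X)$.
\item For $n\ge\sigma$, some smooth hypersurface of degree $e$ in $\PP^n$ satisfies $\trop\F_d(X)=\F_d(\trop X)$ if and only if $e=1$ or $(d,e)=(1,2)$.
\end{enumerate}
\end{introteo}

Outside the two exceptions, equality therefore forces a singular locus of bounded codimension, as toric hypersurfaces have. Our $\sigma$ comes from Ramsey's theorem and is very large. For smooth hypersurfaces and most $(d,e)$, Corollary \ref{explicit} gives an explicit range in which equality fails. In higher codimension we obtain the following.

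\begin{introteo}\label{smooth}
Fix $c\ge1$, $e\ge2$ and $d\ge 2ce-1$. If $n$ is large enough, every smooth nondegenerate variety $X\subseteq\PP^n$ of codimension $c$ and degree $e$ has $\dim\F_d(\trop X)>\dim\F_d(X)$.
\end{introteo}

Our last theorem determines the threshold for non-emptiness up to an absolute constant factor, for all $d$ and $e$.

\begin{introteo}\label{threshold}
Let $d,e\ge1$.
\begin{enumerate}
\item If $X\subseteq\PP^n$ has pure codimension $c\ge1$ and degree $e$, and $n\ge(d+1)ce$, then $\F_d(\trop X)\ne\emptyset$.
\item If $n<d(\lfloor e/4\rfloor+1)$, then some smooth hypersurface $X\subseteq\PP^n$ of degree $e$ has $\F_d(\trop X)=\emptyset$.
\end{enumerate}
\end{introteo}

Thus the tropicalization of a hypersurface of degree $e$ always contains tropical linear spaces of dimension $\lfloor n/e\rfloor-1$. Those on a general classical hypersurface have dimension $O(n^{1/(e-1)})$. We do not determine the best constant in Theorem \ref{threshold}, nor which quadrics satisfy equality for lines.

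Section \ref{sec:def} fixes notation and proves Theorem \ref{threshold}(1). Section \ref{sec:strict} constructs large families of tropical planes and proves Theorem \ref{smooth} and Theorem \ref{main}(1). Section \ref{sec:equal} treats the two exceptions, which completes Theorem \ref{main}(2). Section \ref{sec:empty} proves Theorem \ref{threshold}(2).

\section{Definitions and existence of tropical planes}\label{sec:def}

Let $K$ be an algebraically closed field of characteristic zero with a surjective valuation $\val:K^*\to\RR$. Its valuation ring is $R$, and its residue field $k$ may have any characteristic. A bar denotes reduction to $k$. A vector over $R$ is \emph{primitive} if its reduction is nonzero.

We use the basic results of \cite{MS} freely. For a closed subvariety $X\subseteq\PP^n$, the set $\trop X=\{\val x:x\in X\}$ is closed in the compact space $\trop\PP^n$, where coordinates may equal $\infty$. A \emph{tropical $d$-plane} always means the tropicalization of a $d$-plane. We write $\Gamma_p$ for the one with Pl\"ucker vector $p$, so that
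\[\F_d(\trop X)=\{p\in\trop\GG(d,n):\Gamma_p\subseteq\trop X\}.\]
In each torus orbit this is a finite union of polyhedra \cite[Theorem 2.3]{Lam}. Its dimension is the largest dimension of these polyhedra. Since $\dim\trop\F_d(X)=\dim\F_d(X)$, an excess of dimension rules out equality in Question \ref{question}. This is the argument of \cite[Proposition 3.6]{Lam}.

A \emph{cocircuit} of a subspace $W\subseteq K^{n+1}$ is a nonzero vector of $W$ with minimal support. Up to scalars there are finitely many. The next lemma is standard.

\begin{lemma}\label{cocircuits}
\begin{enumerate}
\item Every $x\in W$ is a sum of cocircuits $z$ with $\val z\ge\val x$ coordinatewise.
\item If $p_\nu\to p$ in $\trop\GG(d,n)$, then every point of $\Gamma_p$ is a limit of points of $\Gamma_{p_\nu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace $W$ by the subspace of vectors supported in the support of $x$. Rescale the coordinates so that the nonzero entries of $x$ are units. Write $W$ as the row space of a matrix with an identity block at a Pl\"ucker coordinate of least valuation. The rows are cocircuits with entries in $R$, and $x$ is an $R$-linear combination of them.

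Up to constants, the valuations of the cocircuits are those vectors $(p_{I\cup j})_j$ with $|I|=d$ that are not identically $\infty$. By (1), every point of $\Gamma_p$ is a coordinatewise minimum of these vectors, each shifted by a constant. Conversely every such minimum lies in $\Gamma_p$, because $k$ is infinite. Using the same constants for $p_\nu$ proves (2).
\end{proof}

A \emph{tropical form} of degree $e$ is an expression $G(w)=\min_u(v_u+u\cdot w)$. Here $u$ runs over the exponents of monomials of degree $e$, the $v_u$ lie in $\RR\cup\{\infty\}$, and $0\cdot\infty=0$. We identify monomials with their exponents and call two of them \emph{disjoint} if their supports are disjoint. Let $A_G(w)$ be the set of exponents attaining the minimum. We say that $G$ has a \emph{tie} at $w$ if $G(w)=\infty$ or $|A_G(w)|\ge2$. The sets $A_G(w)$ with $w\in\RR^{n+1}$ are the \emph{cells} of $G$. Their convex hulls subdivide the convex hull of $\{u:v_u<\infty\}$. The subset of a cell on which a linear function is minimal is again a cell, called a \emph{face}.

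Let $X\subseteq\PP^n$ have pure codimension $c$ and degree $e$. Its Chow form $\Ch_X(Z)$ is a form of degree $e$ in the maximal minors of a $c\times(n+1)$ matrix $Z$. For $Z$ of rank $c$, it vanishes exactly when the row space meets $X$. Group its terms by their vector $u$ of degrees in the columns, and let $v_u$ be the least valuation of a coefficient in group $u$. This gives a tropical form of degree $ce$; compare \cite{KSZ,Fink}. The convex hull of $\{u:v_u<\infty\}$ is the \emph{Chow polytope} of $X$. For a hypersurface, $\Ch_X$ is the equation of $X$, and $\trop X$ is the locus of ties.

\begin{deff}
The \emph{cells of $X$} are the cells of this tropical form. We say that $X$ is \emph{normalized at} the cell $A$ if $v_u=0$ for $u\in A$ and $v_u>0$ for $u\notin A$.
\end{deff}

We can normalize at any cell by rescaling the coordinates and $\Ch_X$. This only translates $\trop X$ and $\F_d(\trop X)$.

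\begin{lemma}\label{criterion}
Let $X$ be normalized at $A$, and let $w\in[0,\infty]^{n+1}$ have nonempty zero set $S$. Suppose that for every $j\in S$ some element of $A$ is supported in $S\setminus j$. Then $w\in\trop X$.
\end{lemma}

\begin{proof}
For each $j\in S$, the reduction of $\Ch_X$ does not vanish on a general $c$-dimensional subspace of $k^{S\setminus j}$. In particular $|S|\ge c+1$. Take a $(c+1)\times(n+1)$ matrix over $R$ whose columns in $S$ have general reductions. Fix $s\in S$, and for $j\notin S$ let column $j$ be column $s$ times an element of valuation $w_j$.

The row space is a $c$-plane, so it meets $X$ in a point $x$, which we take primitive. Suppose that $\bar x_j=0$ for some $j\in S$. The part of the reduced row space on which the $j$th coordinate vanishes is a general $c$-dimensional subspace of $k^{S\setminus j}$, and it contains $\bar x$. Extend $\bar x$ to a basis of it, and lift the basis to a matrix $Z$ with first row $x$. Then $\Ch_X(Z)$ is both zero and a unit, which is absurd. So $x_j$ is a unit for all $j\in S$, and $\val x=w$.
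\end{proof}

The next lemma is the torus case of the familiar link between semistability and slice rank; see \cite{Der}.

\begin{lemma}\label{cover}
Suppose that the Chow polytope of $X$ contains a point $y$ whose coordinates are all at most $1/m$. Then $X$ has a cell $A$ such that every set meeting the supports of all elements of $A$ has at least $m$ elements. Moreover $A$ has at least $m/(ce)$ pairwise disjoint elements.
\end{lemma}

\begin{proof}
Take a cell whose convex hull contains $y$. If $T$ meets all its supports, then $1\le\sum_{j\in T}y_j\le|T|/m$. For the last claim, let $T$ be the union of the supports in a maximal disjoint family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(1)]
Assume first that $X$ meets no coordinate $(c-1)$-plane. On matrices supported in any given $c$ columns, $\Ch_X$ is then a nonzero multiple of the $e$th power of the determinant. So the Chow polytope contains the point with all coordinates $ce/(n+1)$. Normalize $X$ at the cell given by Lemma \ref{cover} with $m=(n+1)/(ce)>d+1$. By Lemma \ref{criterion}, $\trop X$ contains every $w\ge0$ with at most $d$ nonzero coordinates. These points form the tropicalization of a $d$-plane whose Pl\"ucker coordinates are all units.

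In general, choose $g_\nu\in\mathrm{GL}_{n+1}(R)$ such that the entries of $g_\nu-1$ have valuation greater than $\nu$ and $g_\nu X$ meets no coordinate $(c-1)$-plane. This is possible because the first condition defines a Zariski dense set. Each $\trop(g_\nu X)$ contains a tropical $d$-plane $\Gamma_{p_\nu}$, and by compactness we may assume $p_\nu\to p$. By Lemma \ref{cocircuits}(2), each $w\in\Gamma_p$ is a limit of points $\val(g_\nu x_\nu)$ with $x_\nu\in X$ primitive. Then also $\val x_\nu\to w$, so $w\in\trop X$.
\end{proof}

\begin{es}
The tropicalization of any cubic in $\PP^{3000}$ contains a tropical plane of dimension $999$. The largest linear spaces on a general such cubic have dimension $128$.
\end{es}

\section{Hypersurfaces and smooth varieties of large dimension}\label{sec:strict}

In this section we construct families of tropical planes near a single cell of $X$.

We describe a $d$-plane by taking $d+1$ of the coordinates as parameters $t_0,\dots,t_d$. We then write each remaining coordinate in turn as a linear combination of $d+1$ independent earlier ones. This uses $(d+1)(n-d)$ \emph{coefficients}, each of which is, up to sign, a ratio of Pl\"ucker coordinates. Their valuations are therefore linear functions on the tropical Grassmannian, on each orbit where they are finite. A linear map cannot raise the dimension of a polyhedron, so we obtain the following.

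\begin{lemma}\label{count}
Let $Q\subseteq\RR^{(d+1)(n-d)}$ be a nonempty convex set of codimension $\gamma$. Suppose that $\trop L\subseteq\trop X$ whenever the vector of valuations of the coefficients of $L$ lies in $Q$. Then $\codim\F_d(\trop X)\le\gamma$. \qed
\end{lemma}

When we check a containment $\trop L\subseteq\trop X$, we always scale the point of $L$ so that $\min_i\val t_i=0$.

\begin{prop}\label{matching}
Let $X$ have pure codimension $c$ and degree $e$. If a cell of $X$ has $d+2$ pairwise disjoint elements, then $\codim\F_d(\trop X)\le(d+2)ce-1$.
\end{prop}

\begin{proof}
Normalize at the cell. Let $U_0,\dots,U_{d+1}$ be the supports and pick $s_i\in U_i$. Put $x_{s_i}=t_i$ for $i\le d$, and let $x_{s_{d+1}}$ be a combination of the $t_i$ with unit coefficients. For $j\in U_i\setminus s_i$, express $x_j$ in terms of $t_0,\dots,t_d$ if $i\le d$, and in terms of $x_{s_{d+1}},t_1,\dots,t_d$ if $i=d+1$. Require the coefficient of $x_{s_i}$ to be a unit and the others to have positive valuation. The remaining coordinates are combinations of the $t_i$ with coefficients of positive valuation. We have imposed $\sum|U_i|-1\le(d+2)ce-1$ equations on the valuations.

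At any point of such a plane, all coordinates lie in $R$ and at least two of the $x_{s_i}$ are units. So the coordinates in two of the sets $U_i$ are all units. Now apply Lemmas \ref{criterion} and \ref{count}.
\end{proof}

Mild singularities guarantee the existence of such cells.

\begin{lemma}\label{many}
Fix $c,e,M$, and let $X\subseteq\PP^n$ have codimension $c$ and degree $e$. Some cell of $X$ has $M$ pairwise disjoint elements in either of the following cases:
\begin{enumerate}
\item $c=1$ and $n-\dim\Sing X$ is large enough;
\item $X$ is smooth and nondegenerate, and $n$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ meet the support of every $u$ with $v_u<\infty$, and put $\tau=|T|$. It suffices to show that $\tau$ must be large. Indeed, a maximal disjoint family of such exponents is then large, its average has small coordinates, and Lemma \ref{cover} applies.

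In case (1), the equation of $X$ has the form $\sum_{j\in T}x_jh_j$. It is singular where all the $x_j$ and $h_j$ with $j\in T$ vanish. Hence $n-\dim\Sing X\le2\tau$.

In case (2), we may assume that $\Lambda=\{x_j=0:j\in T\}$ has dimension at least $c-1$. Every $(c-1)$-plane in $\Lambda$ meets $X$, so $X\cap\Lambda$ has a component of dimension at least $n-\tau-c+1$. At each point of this component, $\Lambda$ and the tangent space of $X$ lie in a common hyperplane. The hyperplanes through $\Lambda$ form a $\PP^{\tau-1}$. By Zak's theorem on tangencies \cite{Zak}, each of them is tangent to $X$ along a locus of dimension at most $c-1$. Therefore $n-\tau-c+1\le\tau+c-2$.
\end{proof}

On the classical side we use a theorem of Beheshti and Riedl \cite[Section 3]{BR}. For a hypersurface $X\subseteq\PP^n$ of degree $e$,
\begin{equation}\label{BR}
\codim\F_d(X)=\binom{d+e}{d}\quad\text{if}\quad n\ge2\binom{d+e-1}{d}+\max\{\dim\Sing X+1,\ d\}.
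\end{equation}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Lemma \ref{many} and Proposition \ref{matching},
\[\codim\F_d(\trop X)<(d+2)ce\le\binom{d+2}{2}.\]
A smooth variety of fixed degree and codimension in $\PP^n$ is a complete intersection once $n$ is large \cite{BEL}. Let $Y$ be one of the $c$ hypersurfaces cutting out $X$. Its degree is between $2$ and $e$. Its singular locus misses $X$, so it has dimension at most $c-2$. By \eqref{BR}, $\codim\F_d(X)\ge\codim\F_d(Y)\ge\binom{d+2}{2}$.
\end{proof}

\begin{cor}\label{explicit}
Suppose that $d\ge3$ and $e\ge2$, or that $d=2$ and $e\ge5$. If
\[n\ge\max\Big\{(d+1)e^2,\ 2\binom{d+e-1}{d}+d\Big\},\]
then $\dim\F_d(\trop X)>\dim\F_d(X)$ for every smooth hypersurface $X\subseteq\PP^n$ of degree $e$.
\end{cor}

\begin{proof}
The discriminant is $\mathrm{SL}_{n+1}$-invariant, and one of its monomials is nonzero on the equation of $X$. Hence the Newton polytope of $X$ contains the point with all coordinates $e/(n+1)$. By Lemma \ref{cover}, some cell has $d+2$ disjoint elements. For the stated $(d,e)$ we have
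\[(d+2)e\le1+de+\binom d2\binom e2\le\binom{d+e}{d}.\]
Proposition \ref{matching} and \eqref{BR} finish the proof.
\end{proof}

Proposition \ref{matching} is too weak for lines, where we must impose fewer than $e+1$ conditions. We will make one condition produce many ties. For this we pass to a cell with a great deal of symmetry.

\begin{deff}
Let $y_{g,a}$, for $1\le g\le r$ and $1\le a\le M$, be pairwise disjoint nonconstant monomials whose degree depends only on $g$. We call $g$ the \emph{group} and $a$ the \emph{position}. A nonempty set $B$ of products of the $y_{g,a}$ is \emph{$M$-regular} if:
\begin{enumerate}
\item for each $g$, all elements of $B$ have the same degree $\delta_g\ge1$ in $y_{g,1},\dots,y_{g,M}$;
\item $B$ is \emph{shift invariant}: if the positions that an element of $B$ uses in one group are replaced by other positions in the same order, the result lies in $B$.
\end{enumerate}
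\end{deff}

\begin{es}
The monomials of the Fermat form are $M$-regular with $r=1$, and so are those of an elementary symmetric polynomial. The monomials of a product of $e$ linear forms in disjoint sets of $M$ variables are $M$-regular with $r=e$.
\end{es}

\begin{prop}\label{ramsey}
Let $M\ge e$. If a cell of a tropical form of degree $e$ has sufficiently many pairwise disjoint elements, in terms of $e$ and $M$, then it has an $M$-regular face.
\end{prop}

\begin{proof}
Choose many disjoint elements of the cell $A$ with the same number $q\le e$ of variables. Write $x_{a,1},\dots,x_{a,q}$ for the variables of the $a$th one. We say that $x_{a,i}$ has position $a$ and \emph{type} $i$. Colour each $e$-set of positions by the set of elements of $A$ supported on it, after renumbering its positions $1,\dots,e$ in increasing order. The number of colours is bounded in terms of $e$. By Ramsey's theorem there is a monochromatic set of $2^eM+e$ positions. Discard its last $e$ members. Any set of at most $e$ remaining positions is then an initial segment of an $e$-subset of the monochromatic set. So the elements of $A$ supported on the remaining positions form a shift invariant face, with one group.

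Suppose now that $B$ is a shift invariant face with $r$ groups, each having $q$ variables at each position, and that every element of $B$ involves every group. Minimize a general linear function that depends only on group and type. This keeps these properties. Afterwards the vector $b_g\in\mathbb N^q$ of degrees in the types of group $g$ is the same for all elements of $B$.

An element of $B$ gives a sequence of nonzero vectors in $\mathbb N^q$ with sum $b_g$: its exponents at the successive positions it uses in group $g$. Suppose that one such vector is not proportional to $b_g$. Then some initial partial sum is not proportional to $b_g$ either. Divide the positions of group $g$ into a first and a second half. By shift invariance, the vectors of degrees in the types of the first half, taken over all elements of $B$, are exactly all the initial partial sums. Their convex hull therefore has a vertex $b'$ outside $\RR b_g$. The elements of $B$ with first-half degree $b'$ form a face. Since $b'\ne0,b_g$, each of them involves both halves. Regarding the halves as separate groups, we get a face of the same kind with $r+1$ groups.

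There can be at most $e$ groups, so the process stops, and each group still has at least $M$ positions. Keep $M$ of them. Now every exponent vector at a position of group $g$ is a multiple of the primitive lattice vector in the direction of $b_g$. Let $y_{g,a}$ be the monomial with this primitive exponent at position $a$.
\end{proof}

\begin{lemma}\label{clusters}
Let $X$ be a hypersurface of degree $e$ and $B$ a cell of $X$. Let $S_0,\dots,S_d$ be disjoint sets of coordinates, each containing the support of an element of $B$, and let $S$ be their union. Let $C\subseteq\RR^S$ be a polyhedral cone of codimension $\gamma$ that is invariant under adding a constant on any $S_i$.

Assume that for every $o\in C$ and every $u\in B$ supported in $S$ there is $u'\in B\setminus\{u\}$ with the same degree as $u$ on each $S_i$ and with $u'\cdot o\le u\cdot o$. Then $\codim\F_d(\trop X)\le\gamma$.
\end{lemma}

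\begin{proof}
Normalize at $B$. Choose $\eta>0$ with $v_u\ge\eta$ for all $u\notin B$, and put $\varepsilon=\eta/(2e+2)$. Pick $s_i\in S_i$, put $x_{s_i}=t_i$, and express all other coordinates in terms of the $t_i$. For $j\in S_i$, let the coefficient of $t_i$ in $x_j$ have valuation $o_j$, where $o\in C$, $o_{s_i}=0$ and $|o_j|<\varepsilon$. Let all other coefficients have valuation greater than $\eta$. These conditions define a convex set of codimension $\gamma$.

Let $w=\val x$ for a point $x$ of such a plane, and put $\tau_i=\val t_i$. All $w_j$ exceed $-\varepsilon$. Some $\tau_i$ is zero, so an element of $B$ supported in that $S_i$ has value less than $e\varepsilon$. Hence an exponent $u$ attaining the minimum at $w$ lies in $B$ and involves only coordinates with $w_j<2e\varepsilon$.

Such a coordinate belongs to a set $S_i$ with $\tau_i<(2e+1)\varepsilon$. On all of this $S_i$ we have $\tau_i+o_j<\eta$, and therefore $w_j=\tau_i+o_j$. It follows that $u'\cdot w\le u\cdot w$, so there is a tie at $w$. Apply Lemma \ref{count}.
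\end{proof}

One regular cell needs a different family of lines.

\begin{lemma}\label{elementary}
Let $e\ge2$. Suppose that a cell $B$ of the hypersurface $X$ consists of all squarefree monomials of degree $e$ in some set of at least $e+3$ variables. Then $\codim\F_1(\trop X)\le3$.
\end{lemma}

\begin{proof}
Normalize at $B$, and take $\varepsilon>0$ with $v_u>4e\varepsilon$ for $u\notin B$. Let $x_1,\dots,x_{e+3}$ be variables of $B$. Put $x_1=s$, $x_2=t$, and
\[x_j=\alpha_js+\beta_jt\quad(3\le j\le5),\qquad x_j=\alpha_js+\beta_jx_5\quad(6\le j\le e+3).\]
Write $a_j=\val\alpha_j$ and $b_j=\val\beta_j$. Impose the three equations $a_3=0$, $b_4=0$ and $a_5=b_5$. Impose also the open conditions
\[b_3,a_4>0,\qquad-4\varepsilon<a_5<-3\varepsilon,\qquad -\varepsilon<a_j<0<b_j<\varepsilon\quad(j\ge6),\]
with $a_j-b_j$ strictly increasing for $j\ge6$. All other coordinates are combinations of $s,t$ with coefficients of positive valuation.

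Consider a point of this line. If $\val x_5=a_5$, then the $e-1$ coordinates $x_5,\dots,x_{e+3}$ have negative valuation, and at least two of $x_1,\dots,x_4$ are units.

Otherwise $s$ and $t$ are units, and so are $x_1,\dots,x_4$. For $j\ge6$, the inequality $\val x_j\ge0$ then forces $\val x_5=a_j-b_j<0$. So at least $e-2$ of $x_5,\dots,x_{e+3}$ have negative valuation.

In both cases the $e$th and $(e+1)$st smallest valuations among the variables of $B$ are zero. The minimum over $B$ is thus at most $0$ and is attained twice. Exponents outside $B$ have positive value. Apply Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{many} and Proposition \ref{ramsey}, for $\sigma$ large $X$ has an $M$-regular cell $B$ with $M=(d+1)(e+1)$. Choose disjoint sets $S_0,\dots,S_d$, where $S_i$ consists of the variables at $\delta_g+1$ consecutive positions of each group $g$.

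Call $o\in\RR^S$ \emph{level on $S_i$} if it gives the same weight to all the monomials $y_{1,a}$ in $S_i$. This imposes $\delta_1$ linear conditions. Suppose that $o$ is level on $S_i$ and that $u\in B$ involves some $y_{1,a}$ in $S_i$. Then $u$ uses some but not all of these $\delta_1+1$ positions. Moving to a different subset of them of the same size gives an element $u'$ as required in Lemma \ref{clusters}.

\emph{Case 1: $r\ge2$.} Number the groups so that $\delta_1\le e/2$. Let $C$ consist of the vectors that are level on every $S_i$. Every element of $B$ involves group $1$, so Lemma \ref{clusters} applies with $\gamma=(d+1)\delta_1\le(d+1)e/2\le de$.

\emph{Case 2: $r=1$.} Require $o$ to be level on $S_1,\dots,S_d$. This handles every $u$ that is not supported in $S_0$. At least two elements of $B$ are supported in $S_0$. The weights on $S_0$ for which their minimum is attained twice form a fan of codimension one. Require the restriction of $o$ to $S_0$ to lie in a maximal cone of this fan. Lemma \ref{clusters} applies with $\gamma=d\delta_1+1\le de+1$.

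This proves the first bound. For $d=1$ and $e\ge3$ it also proves the second, unless $r=1$ and $\delta_1=e$. In that situation the $y_{1,a}$ are single variables. If all elements of $B$ are squarefree, Lemma \ref{elementary} gives codimension at most $3\le e$.

Otherwise repeat Case 2 with only $e$ consecutive variables in $S_1$, so that $\gamma=(e-1)+1=e$. The only element of $B$ that involves $S_1$ and cannot be shifted within it is the product of these $e$ variables. For this $u$, let $u'$ be an element of $B$ that is not squarefree, shifted into $S_1$.

Finally, enlarge $\sigma$ so that \eqref{BR} applies. We have $de+1<\binom{d+e}{d}$ when $d,e\ge2$, and $e<\binom{1+e}{1}$. The last assertion follows.
\end{proof}

\section{Hyperplanes and quadrics}\label{sec:equal}

In this section we show that equality occurs in both cases left open by Theorem \ref{main}(1). This proves Theorem \ref{main}(2). The case of hyperplanes is a form of the duality of tropical linear spaces.

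\begin{prop}
If $X$ is a hyperplane, then $\trop\F_d(X)=\F_d(\trop X)$ for all $d$.
\end{prop}

\begin{proof}
Let $X=\{\sum_{i\in S}a_ix_i=0\}$ with all $a_i\ne0$, and suppose that $\trop L\subseteq\trop X$. Let $W\subseteq K^S$ be the projection of the cone over $L$. For each $x\in W$, the minimum of the $\val(a_ix_i)$ is infinite or attained twice. The linear forms vanishing on $W^\perp$ form a tropical basis \cite[Chapter 4]{MS}, so there is $a'\in W^\perp$ with $\val a'=\val a$. Multiplying each $x_i$ with $i\in S$ by the unit $a_i'/a_i$ moves $L$ into $X$ and does not change $\trop L$.
\end{proof}

\begin{thm}\label{quadric}
Let $X$ be defined by $f=\sum_{i<j}a_{ij}x_ix_j$, where the $a_{ij}$ are units with general reductions. Then $\trop\F_1(X)=\F_1(\trop X)$.
\end{thm}

These forms are Zariski dense among the quadrics with no square terms, and $\sum_{i<j}x_ix_j$ is nondegenerate. So smooth quadrics occur among them.

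\begin{proof}
A point lies in $\trop X$ exactly when its second and third smallest coordinates agree. Let $L$ be a line with $\trop L\subseteq\trop X$, and view the $x_i$ as linear forms in $s,t$. Choose $s,t$ so that these forms have coefficients in $R$ and their reductions span. At no point of $\PP^1(k)$ are exactly two of the $\bar x_i$ nonzero.

We will move $L$ as follows. Partition the nonzero forms into classes according to the reduction of their zero in $\PP^1(k)$. Multiply each form by a unit, and apply to each class its own element of $\mathrm{GL}_2(R)$. As long as the reduced zeros of different classes stay distinct, the valuations of the Pl\"ucker coordinates are unchanged.

These moves are parametrized by a smooth $R$-scheme. Its special fibre maps smoothly onto the variety $Y$ of tuples of nonzero linear forms over $k$ that have the same proportionality relations as the nonzero $\bar x_i$. In each case below, containment in $X$ is given by at most three equations over $R$, whose reductions are functions on $Y$ depending linearly on $\bar a$. By Hensel's lemma it suffices to find a \emph{transverse} zero on $Y$, that is, one at which these functions have independent differentials. The set of $\bar a$ admitting such a zero is open, being the image of a smooth morphism. Only finitely many systems of this kind occur. So for each system it suffices to exhibit one suitable $\bar a$, and its entries may be zero.

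\emph{Case 1: at every point of $\PP^1(k)$ at least three $\bar x_i$ are nonzero.} The three equations are the coefficients of $f|_L$. Among the nonzero $\bar x_i$ there is a subfamily whose proportionality classes have sizes $(1,1,1,1)$, $(2,2,1)$ or $(3,3)$. We take $\bar f$ in these variables only.

For $(1,1,1,1)$, let $\rho$ be the linear relation among $\bar x_2,\bar x_3,\bar x_4$, let $\rho'$ be the one among $\bar x_1,\bar x_3,\bar x_4$, and take $\bar f=x_1\rho+x_2\rho'$. The four forms vary freely and $\rho,\rho'$ are independent. So the image of the differential contains all quadrics divisible by $\bar x_1$ or $\bar x_2$, and these span.

For $(2,2,1)$, take the forms $s,s,t,t,s+t$ and
\[\bar f=x_1(x_2+x_3-x_5)+(x_3-x_4)x_5.\]
Rescaling $x_2,x_3,x_4$ gives the independent derivatives $s^2$, $st+t(s+t)$ and $-t(s+t)$.

For $(3,3)$, take the forms $s,s,s,t,t,t$ and
\[\bar f=(x_1-x_2)x_3+(x_4-x_5)x_6+(x_2-x_3)x_6.\]
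Rescaling $x_1,x_2,x_4$ gives $s^2$, $st-s^2$ and $t^2$.

\emph{Case 2: at some point only one form, say $\bar x_0$, is nonzero.} After renumbering, we can write $x_i=p_ix_1+q_ix_0$ for $i\ge1$, with $\val p_i\ge0$ and $\val q_i>0$. Let $I=\{i\ge1:\val p_i=0\}$. The points of $L$ with $\val x_0=0$ and $\val x_1$ small and positive show that $|I|\ge2$. The point $x_0=0$ then shows that $|I|\ge3$.

If all $q_i$ vanish, we only rescale the $p_i$. The equations are $\sum a_{0i}p_i=0$ and $\sum_{1\le i<j}a_{ij}p_ip_j=0$. Say $1,2,3\in I$. The choices $p_1-p_2$ and $p_2(p_1-p_3)$ have a transverse zero at $(1,1,1)$.

Otherwise let $\lambda$ be a $q_i$ of least valuation, and use the new parameters $s=x_1$ and $t=\lambda x_0$. The forms $x_i$ with $i\ge1$ again have coefficients in $R$, and their reductions span. We form the classes and $Y$ with respect to these parameters. We fix $x_0$ and apply the identity matrix to its class, so that forms proportional to $t$ remain so. We have
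\[\lambda f=t\sum_{i\ge1}a_{0i}x_i+\lambda\sum_{1\le i<j}a_{ij}x_ix_j.\]
After the coefficient of $s^2$ is divided by $\lambda$, the three equations reduce to
\[\sum_{i\ge1}\bar a_{0i}\bar x_i=0,\qquad\sum_{1\le i<j}\bar a_{ij}\,\bar x_i(1,0)\,\bar x_j(1,0)=0.\]
At every point of $\PP^1(k)$, at least two $\bar x_i$ with $i\ge1$ are nonzero. At $(1:0)$ this holds because $|I|\ge3$, and elsewhere because $\val x_0<0$ there. So some linear relation involves all the nonzero $\bar x_i$.

If $I$ contains three pairwise non-proportional forms $\bar x_1,\bar x_2,\bar x_3$, let $(\bar a_{0i})$ be the relation among them. Move these three by a common general infinitesimal linear substitution. Otherwise $I$ contains proportional forms $\bar x_1,\bar x_2$ and a third form $\bar x_3$. Let $(\bar a_{0i})$ involve all the nonzero forms, and rescale $\bar x_1,\bar x_2$ so that $\bar a_{01}\bar x_1+\bar a_{02}\bar x_2$ is fixed.

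Either way we get a tangent vector that preserves the first two equations and changes $\kappa=\bar x_1(1,0)/\bar x_3(1,0)$. Rescalings already show that those two equations have independent differentials. Take $x_2(x_1-\kappa x_3)$, with $\kappa$ at its initial value, as the part of $\bar f$ not involving $x_0$. This gives a transverse zero.
\end{proof}

\section{Proof of Theorem \ref{threshold}(2)}\label{sec:empty}

In this section we construct hypersurfaces with no tropical $d$-planes. Put $b=\lfloor e/4\rfloor+1$, so that $e\ge4b-4$. If $b=1$ then $n<d$ and there is nothing to prove, so assume $b\ge2$. We first find a tropical form in $b$ variables that excludes lines in a robust way. We then combine $d$ copies of it, in disjoint variables and at very different scales. Generic parameters and separated scales play a similar role in the tropical independence arguments of \cite{JP}.

We recall some facts about a tropical line $\Gamma=\Gamma_p$ in $\trop\PP^{m-1}$; see \cite{SS} and \cite[Section 4.3]{MS}. It is a tree whose leaves are labelled by the coordinates that are not identically $\infty$. Proportional coordinates share a leaf. The open path between the leaves $i$ and $j$ consists of the points
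\begin{equation}\label{path}
w_l=\min(p_{il},\,p_{jl}+\tau),\qquad\tau\in\RR,
\end{equation}
where $p_{ii}=\infty$. Let $V(\Gamma)\subseteq\RR$ be the $\QQ$-span of the differences of the finite $p_{ij}$. In each orbit, $\trop\GG(1,m-1)$ is a rational fan of dimension at most $2m-4$. Hence
\begin{equation}\label{span}
\dim_\QQ V(\Gamma)\le2m-4.
\end{equation}
The differences of the finite coordinates of the point \eqref{path} lie in $V(\Gamma)+\QQ\tau$. At a branch point of the tree they lie in $V(\Gamma)$.

\begin{lemma}\label{rich}
There is a tropical form $G$ of degree $e$ in $b$ variables such that:
\begin{enumerate}
\item its coefficients $v_u$ are finite, positive and linearly independent over $\QQ$;
\item every tropical line in $\trop\PP^{b-1}$ has $2b+1$ points at which the sets $A_G(w)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the product of linear forms
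\[G_0(w)=\sum_{\mu=1}^e\min_j(a_{\mu j}+w_j),\]
where the $a_{\mu j}$ are positive and linearly independent over $\QQ$. Let $\Gamma_p$ be a line. For each $\mu$, choose $i,j$ minimizing $p_{ij}+a_{\mu i}+a_{\mu j}$. Let $P_\mu$ be the point \eqref{path} with $\tau=a_{\mu j}-a_{\mu i}$. By the choice of $i,j$, both of them attain the $\mu$th minimum at $P_\mu$.

Let $g$ be the number of distinct points among the $P_\mu$ that are not branch points. The $e$ numbers $a_{\mu j}-a_{\mu i}$ are independent over $\QQ$, and each is a difference of coordinates of $P_\mu$. So $e\le2b-4+g$ by \eqref{span}, and $g\ge2b$.

Each of these $g$ points $P_\mu$ cuts the tree into two halves, with sets of leaves $S\ni i$ and $S'\ni j$. On the half containing $S$, for suitable representatives, the coordinates in $S'$ keep their values at $P_\mu$ and those in $S$ are strictly larger. So on this half the $\mu$th minimum is attained only in $S'$, and on the other half only in $S$. If an exponent were minimal on both halves, an optimal way of writing it as a sum of one term from each linear form would attain the $\mu$th minimum on both. Hence the sets $A_{G_0}$ on the two halves are disjoint. The $g$ points cut the tree into $g+1\ge2b+1$ pieces, so $G_0$ satisfies (2).

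Property (2) persists under small changes of the coefficients. Otherwise there would be forms $G_\nu\to G_0$ for which it fails on lines $\Gamma_{p_\nu}$, with $p_\nu\to p$. Take $2b+1$ points of $\Gamma_p$ as in (2) for $G_0$, and approximate them by Lemma \ref{cocircuits}(2). If $w_\nu\to w$, then $A_{G_\nu}(w_\nu)\subseteq A_{G_0}(w)$ for large $\nu$. This is a contradiction. So a small perturbation of $G_0$ satisfies both (1) and (2).
\end{proof}

\begin{lemma}\label{robust}
There is $\theta>0$ such that no tropical line in $\trop\PP^{b+1}$, with coordinates $(w_1,\dots,w_b,z_1,z_2)$, satisfies both of the following at all its points:
\begin{enumerate}
\item[(a)] $e\min(z_1,z_2)\ge G(w)-\theta$;
\item[(b)] $G$ has a tie at $w$, or $e\min(z_1,z_2)\le G(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are closed. If the lemma fails, then compactness and Lemma \ref{cocircuits}(2) give a line $\Gamma$ satisfying them with $\theta=0$. By (a), no point of $\Gamma$ has all $w_j=\infty$. So $\Gamma$ projects onto a tropical line in $\trop\PP^{b-1}$.

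By \eqref{span} there is a nonzero $\QQ$-subspace $V\subseteq\RR$ of dimension at most $2b$ containing $V(\Gamma)$. By Lemma \ref{rich} there are $2b+1$ points of $\Gamma$ with pairwise disjoint sets $A_G(w)$. These sets can only shrink when the points move slightly. Using \eqref{path}, we may therefore assume that at each of the points the differences of the finite coordinates lie in $V$.

At a point where $G$ has a tie, we get $v_u-v_{u'}\in V$ for distinct $u,u'\in A_G(w)$. At any other point we have $e\min(z_1,z_2)=G(w)$, so $v_u\in V$ for the unique $u\in A_G(w)$. The resulting $2b+1$ elements of $V$ involve disjoint sets of coefficients. They are therefore linearly independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(2)]
Suppose first that $n+1=db$, and divide the coordinates into blocks $E_1,\dots,E_d$ of size $b$. Let $C$ be the largest coefficient of $G$. Choose $\varepsilon_1,\dots,\varepsilon_d>0$ such that the numbers $\kappa_i=C(\varepsilon_1+\dots+\varepsilon_i)$ satisfy $\kappa_{i-1}\le\theta\varepsilon_i$. For $x\in K^{n+1}$ put
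\[\ell_i(x)=\min_{j\in E_i}\val x_j,\qquad G_i(x)=\varepsilon_i\,G\big(\varepsilon_i^{-1}\val x_{E_i}\big),\qquad G_{>i}=\min_{j>i}G_j,\]
with $G_{>d}=\infty$. Each $G_i$ is a tropical form of degree $e$ in $\val x$, and
\begin{equation}\label{sandwich}
e\ell_i\le G_i\le e\ell_i+C\varepsilon_i.
\end{equation}

We claim that the locus of ties of $H=\min_iG_i$ contains no tropical $d$-plane. Suppose that $H$ has a tie at every point of a subspace $W_0$ of dimension $d+1$. We construct subspaces $W_0\supseteq W_1\supseteq\dots\supseteq W_d$, each of codimension at most one in the previous one, such that
\begin{equation}\label{induct}
e\ell_j(x)\ge G_{>i}(x)-\kappa_i\qquad\text{for all }x\in W_i\text{ and }j\le i.
\end{equation}
For $i=d$ this says that $W_d=0$, whereas $\dim W_d\ge1$. That will prove the claim.

Assume that $W_{i-1}$ has been constructed. Choose a linear form $h=\sum_{j\in E_i}h_jx_j$ with unit coefficients such that $\val h(y)=\ell_i(y)$ for every cocircuit $y$ of $W_{i-1}$. This excludes only finitely many hyperplanes of reductions $\bar h$. Put $W_i=W_{i-1}\cap\ker h$. It is enough to prove that
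\begin{equation}\label{step}
e\ell_i(x)\ge G_{>i}(x)-C\varepsilon_i\qquad\text{for all }x\in W_i.
\end{equation}
Indeed, \eqref{sandwich} then gives $G_{>i-1}\ge G_{>i}-C\varepsilon_i$ on $W_i$, and \eqref{induct} follows by induction.

Suppose that $x\in W_i$ violates \eqref{step}. Scale it so that $\ell_i(x)=0$, and hence $G_{>i}(x)>C\varepsilon_i$. By Lemma \ref{cocircuits}(1) there is a cocircuit $y$ of $W_{i-1}$ with $\val y\ge\val x$ and $\ell_i(y)=0$. Since $h(y)$ is a unit and $h(x)=0$, the reductions of $x_{E_i}$ and $y_{E_i}$ are linearly independent.

Let $L$ be the line spanned by $x$ and $y$. Write its points as $x'=sx+ty$ with $(s,t)$ primitive. Then $\val x'\ge\val x$ and $\ell_i(x')=0$. As tropical forms are monotone,
\[G_i(x')\le C\varepsilon_i<G_{>i}(x)\le G_{>i}(x').\]
Put $\ell=\min_{j<i}\ell_j$. Since $x'\in W_{i-1}$, the inductive hypothesis gives
\[e\ell(x')\ge G_i(x')-\theta\varepsilon_i.\]
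Moreover $H$ has a tie at $x'$, and the blocks after $E_i$ do not attain the minimum there. So either $G_i$ has a tie at $x'$, or $G_j(x')\le G_i(x')$ for some $j<i$. In the second case $e\ell(x')\le G_i(x')$.

The coordinates of the blocks before $E_i$ restrict to linear forms on the span of $x$ and $y$. The $R$-module they generate is free of rank at most two, so two of them generate it. (For $i=1$ take two zero forms.) The smaller of their two valuations equals $\ell$ at every point of $L$. Map $L$ to $\PP^{b+1}$ by the coordinates in $E_i$ and these two forms. The image is a line. Its tropicalization, dilated by $\varepsilon_i^{-1}$, is again a tropical line, and it satisfies (a) and (b) of Lemma \ref{robust}. This contradiction proves \eqref{step}, and with it the claim.

If $n+1<db$, restrict $H$ to a coordinate subspace. In all cases the pure powers have finite coefficients in $H$. We can therefore give the missing monomials finite coefficients so large that they never attain the minimum. The forms over $K$ whose coefficients have these valuations are Zariski dense among all forms of degree $e$. One of them defines a smooth hypersurface $X$, and $\trop X$ is the locus of ties of $H$.
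\end{proof}

\end{document}
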